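\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Cbb{\mathbb{C}}\def\Qbb{\mathbb{Q}}\def\Zbb{\mathbb{Z}}
\def\Sfrak{\mathfrak{S}}
\def\veps{\varepsilon}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\fmaj}{fmaj}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Diagonal forms of major index matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We refine the determinant formulas for the major index matrix of the symmetric group, and for the flag major index matrix of the colored permutation groups, to explicit diagonal forms. We determine exactly which coefficient rings admit these forms. As consequences, we obtain the Smith normal form in every complex representation, and we show that the major index matrix of $\Sfrak_n$ has a Smith normal form over $\Zbb[q]$ only for $n\leq 3$.
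\end{abstract}

\maketitle

\section{Introduction}

The \emph{major index} $\maj(w)$ of a permutation $w\in\Sfrak_n$ is the sum of all $i$ such that $w(i)>w(i+1)$. Consider the matrix $M_n=(q^{\maj(uv^{-1})})_{u,v\in\Sfrak_n}$. Krattenthaler found, and Thibon proved, the formula
\begin{equation}\label{eqn:det}
\det M_n=\prod_{k=2}^n(1-q^k)^{n!\,(k-1)/k};
\end{equation}
see \cite[Theorem 56]{Kra99}. McConville, Robertson, and Smyth \cite{MRS21} gave a short proof of \eqref{eqn:det} and extended it to colored permutations. In this paper we determine these matrices up to row and column operations.

Two square matrices $A,A'$ over a commutative ring are \emph{equivalent}, written $A\sim A'$, if $A'=PAP'$ with $P$ and $P'$ invertible over that ring. A diagonal matrix equivalent to $A$ is a \emph{diagonal form} of $A$. It is a \emph{Smith normal form} if each diagonal entry divides the next. For $e\geq 1$, define the $e\times e$ matrix
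\[ E_e=\diag(1,\ 1-q^e,\ \ldots,\ 1-q^e). \]

\begin{theorem}\label{thm:maj}
Let $R$ be a commutative ring with $1$. Then
\[ M_n\sim E_1\otimes E_2\otimes\cdots\otimes E_n\quad\text{over }R[q] \]
if and only if $n\leq 3$, or $n=4$ and $3$ is a unit in $R$, or $n\geq 5$ and $(n-1)!$ is a unit in $R$.
\end{theorem}

Taking $R=\Qbb$ and comparing determinants recovers \eqref{eqn:det}, since both sides equal $1$ at $q=0$.

\begin{example}\label{ex:intro}
For $n=3$, the matrix $M_3$ is equivalent over $\Zbb[q]$ to
\[ \diag\bigl(1,\ 1-q^2,\ 1-q^3,\ 1-q^3,\ (1-q^2)(1-q^3),\ (1-q^2)(1-q^3)\bigr). \]
For $n=4$, write $\Phi_d$ for the $d$th cyclotomic polynomial. The Smith normal form of $M_4$ over $\Qbb[q]$ has entries
\[ 1,\ \ \Phi_1,\ \ \Phi_1\Phi_2,\ \ \Phi_1\Phi_2\Phi_4,\ \ \Phi_1^2\Phi_2\Phi_4,\ \ \Phi_1^2\Phi_2\Phi_3\Phi_4,\ \ \Phi_1^2\Phi_2^2\Phi_3\Phi_4,\ \ \Phi_1^3\Phi_2^2\Phi_3\Phi_4 \]
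with multiplicities $1,2,3,1,1,7,3,6$.
\end{example}

Let $G_n$ be the group of permutations of $[n]=\{1,\ldots,n\}$ colored with $m$ colors, and let $\fmaj$ be the flag major index of Adin and Roichman \cite{AR01}. We recall both in Section~\ref{sec:bases}. Set
\[ F_{m,n}=\left(q^{\fmaj(gh^{-1})}\right)_{g,h\in G_n},\qquad D_{m,n}=E_m\otimes E_{2m}\otimes\cdots\otimes E_{nm}, \]
so that $F_{1,n}=M_n$. The next result refines the evaluation of $\det F_{m,n}$ in \cite[Theorem 5.3]{MRS21}.

\begin{theorem}\label{thm:fmaj}
Let $m\geq 2$, and let $R$ be a commutative ring with $1$. Then $F_{m,n}\sim D_{m,n}$ over $R[q]$ if and only if $(n-1)!$ is a unit in $R$.
\end{theorem}

The matrix $F_{m,n}$ is the image of $\alpha_n=\sum_{g\in G_n}q^{\fmaj(g)}g$ in the regular representation. Krattenthaler \cite[Problem 51]{Kra05} asked for the determinant of the image of $\alpha_n$ in each irreducible representation, and a way to compute it for $\Sfrak_n$ is given in \cite[Section 4]{MRS21}. We determine the Smith normal form of this image. View $G_n$ as a group of $n\times n$ monomial matrices, and for $g$ in a conjugacy class $C$ put
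\[ \chi_C(q)=\frac{(1-q^m)(1-q^{2m})\cdots(1-q^{nm})}{\det(1-qg)}. \]
Let $\Lie_C$ be the higher Lie module of $C$, which is defined in Section~\ref{sec:reps}.

\begin{theorem}\label{thm:reps}
Let $m,n\geq 1$, and let $\phi:G_n\to\GL(V)$ be a finite-dimensional complex representation. Then $\phi(\alpha_n)$ is equivalent over $\Cbb[q]$ to the diagonal matrix of its eigenvalues. These are the polynomials $\chi_C(q)$, where the class $C$ contributes $\dim\Hom_{G_n}(V,\Lie_C)$ copies.
\end{theorem}

The closest earlier results concern the spectrum. Thibon's proof of \eqref{eqn:det} finds the eigenvalues of $M_n$ from the diagonalization of the $(1-q)$--transform by Krob, Leclerc, and Thibon \cite{KLT97}, and Stanley \cite{Sta01} gave another derivation. That transform and the related $q$--Dynkin operator are studied at roots of unity in \cite{KT05,GV25}. Eigenvalues do not in general determine a Smith normal form, because a change of basis over $\Cbb(q)$ may have poles, and we know of no earlier determination of the Smith normal form of $M_n$ or $F_{m,n}$. For the analogous questions about Varchenko's matrices, see \cite{DH97,GZ18} and the survey \cite{Sta16}.

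Our proof starts from the factorization of $\alpha_n$ used in \cite{MRS21}, which puts $F_{m,n}$ in block triangular form. The new ingredient is a formula for $\alpha_{n-1}^{-1}\alpha_n$ in terms of Lie brackets. It shows that this quotient has no pole at a root of $1-q^{mn}$, and this lets us remove the off-diagonal block.

One might hope for the same diagonal forms over $\Zbb[q]$ for all $n$. Theorems~\ref{thm:maj} and~\ref{thm:fmaj} show that this is false, and they identify the primes responsible. We also prove that $M_n$ has no Smith normal form over $\Zbb[q]$ when $n\geq 4$. We do not determine the Smith normal form in the excluded characteristics, nor whether $M_n$ has some other diagonal form over $\Zbb[q]$.

Sections~\ref{sec:diag} and~\ref{sec:bases} contain lemmas on block triangular matrices and perfect bases. We prove the ``if'' parts of Theorems~\ref{thm:maj} and~\ref{thm:fmaj} in Section~\ref{sec:fmaj}, and the ``only if'' parts in Section~\ref{sec:char}. Theorem~\ref{thm:reps} is proved in Section~\ref{sec:reps}. In Section~\ref{sec:proj}, we obtain a diagonal form governed by the degrees of an arbitrary reflection group $G(m,r,n)$.

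\section{Diagonal forms}\label{sec:diag}

We identify matrices with linear maps between free modules. Let $K$ be a field and let $\pi\in K[q]$ be nonzero. For a matrix $A$ over $K[q]$, write $\rho_\pi(A)$ for the $K$--dimension of the image of $A$ over the ring $K[q]/(\pi)$. Equivalent matrices have the same $\rho_\pi$. If $A$ is nonsingular with Smith normal form $\diag(s_1,s_2,\ldots)$ and $\pi=(q-\zeta)^N$, then
\[ \rho_\pi(A)=\sum_i\max(N-\ord_\zeta s_i,\ 0), \]
where $\ord_\zeta$ is the order of vanishing at $\zeta$. Hence two nonsingular matrices of the same size over $\Cbb[q]$ are equivalent if and only if they have the same $\rho_\pi$ for all $\pi$.

\begin{lemma}\label{lem:block}
Let $B:U\to W$, $B':U'\to W'$, and $X:U\to W'$ be maps of free modules of finite rank, and set $T(u,u')=(Bu,\ Xu+B'u')$.
\begin{enumerate}
\item If $X=YB+B'Z$ for some linear maps $Y$ and $Z$, then $T\sim B\oplus B'$.
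\item If the base ring is $K[q]$, then
\[ \rho_\pi(T)=\rho_\pi(B)+\rho_\pi(B')+\dim_K\frac{X(\ker B)+\im B'}{\im B'}, \]
where kernels and images are taken over $K[q]/(\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), precede $T$ by $(u,u')\mapsto(u,u'-Zu)$ and follow it by $(w,w')\mapsto(w,w'-Yw)$. For (2), the projection of $\im T$ to the first summand has image $\im B$ and kernel $X(\ker B)+\im B'$.
\end{proof}

\section{Perfect bases}\label{sec:bases}

Fix $m\geq 1$. A \emph{colored letter} is a symbol $j^{(c)}$ with $j\in[n]$ and $c\in\{0,\ldots,m-1\}$. We abbreviate $j^{(0)}$ to $j$. Let $\tau$ be the map that adds $1$ to the color, modulo $m$. The group $G_n$ consists of the bijections of the colored letters that commute with $\tau$. We write $g\in G_n$ as the word $g(1)\cdots g(n)$, so left multiplication relabels the letters of a word. The subgroup $G_{n-1}$ consists of the words ending in $n$. More generally, two words lie in the same left coset of $G_{n-1}$ exactly when they have the same last letter.

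Order the letters by $i^{(c)}>j^{(d)}$ if $c<d$, or if $c=d$ and $i>j$. Define $\maj(g)$ with respect to this order, let $\col(g)$ be the sum of the colors of $g$, and set
\[ \fmaj(g)=m\maj(g)+\col(g). \]
Note that $\col$ modulo $m$ is a homomorphism.

For $k\in[n]$, let $t_k\in G_n$ be the element that acts by right multiplication as
\[ a_1\cdots a_n\ \longmapsto\ \tau(a_k)\,a_1\cdots a_{k-1}\,a_{k+1}\cdots a_n. \]
It has order $mk$. The next lemma says that $(t_n,\ldots,t_1)$ is a perfect basis in the sense of \cite{SAR08}.

\begin{lemma}[Theorem 3.1, \cite{AR01}; Lemma 5.1, \cite{MRS21}]\label{lem:AR}
Every $g\in G_n$ can be written uniquely as $t_n^{c_n}\cdots t_1^{c_1}$ with $0\leq c_k<mk$, and then $\fmaj(g)=c_1+\cdots+c_n$.
\end{lemma}

Put $\alpha_0=1$ and $\theta_n=(1-qt_1)\cdots(1-qt_n)$. As observed in \cite{MRS21}, it follows that
\begin{align}
\alpha_n&=(1+qt_n+\cdots+q^{mn-1}t_n^{mn-1})\,\alpha_{n-1},\label{eqn:factor}\\
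\alpha_n\theta_n&=\theta_n\alpha_n=\prod_{k=1}^n(1-q^{mk}).\label{eqn:inverse}
\end{align}
The coefficient of $h$ in $g\alpha_n$ is $q^{\fmaj(g^{-1}h)}$. Up to reindexing, $F_{m,n}$ is therefore the matrix of right multiplication by $\alpha_n$.

For the rest of this section we work in a more general setting. Let $G$ be a finite group, $H$ a subgroup, and $t\in G$ an element of order $e$ such that $G=\langle t\rangle H$ and $|G|=e|H|$. Let $S=R[q]$, let $\beta\in SH$, and set
\[ \alpha=(1+qt+\cdots+q^{e-1}t^{e-1})\beta. \]
Let $U=SH$, and let $U'$ be the $S$--span of $G\setminus H$. Define $B:U\to U$, $B':U'\to U'$, and $X:U\to U'$ by
\[ B(u)=u\beta,\qquad B'(u')=(1-q^e)u'\beta,\qquad X(u)=\sum_{j=1}^{e-1}q^jut^j\beta. \]
Thus $u\alpha=B(u)+X(u)$ for $u\in U$. Decomposing $G\setminus H$ into left cosets of $H$ shows that $B'$ is a direct sum of $e-1$ copies of $(1-q^e)B$. In other words, $B\oplus B'=E_e\otimes B$.

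\begin{lemma}\label{lem:triangular}
Right multiplication by $\alpha$ on $SG$ is equivalent to the map $T$ of Lemma~\ref{lem:block}.
\end{lemma}

\begin{proof}
Each left coset of $\langle t\rangle$ contains exactly one element $h$ of $H$. The element $h$ and the elements $ht^j-qht^{j+1}$ for $1\leq j\leq e-1$ form a basis of the span of this coset, as one sees by solving successively for $ht^{e-1},ht^{e-2},\ldots,ht$. So $(u,u')\mapsto u+u'(1-qt)$ is an isomorphism $U\oplus U'\to SG$. Since $(1-qt)\alpha=(1-q^e)\beta$, we have
\[ \bigl(u+u'(1-qt)\bigr)\alpha=B(u)+X(u)+B'(u').\qedhere \]
\end{proof}

\begin{lemma}\label{lem:split}
Suppose that $f\alpha=\beta\gamma$ for some $f\in S$ and $\gamma\in SG$, and that $f$ and $1-q^e$ generate the unit ideal of $S$. Then right multiplication by $\alpha$ is equivalent to $E_e\otimes B$.
\end{lemma}

\begin{proof}
For $u\in U$, let $Y(u)$ be the component of $u\gamma$ in $U'$, and let $Z(u)=\sum_{j=1}^{e-1}q^jut^j$. Since $fu\alpha=B(u)\gamma$, we have $fX=YB$. By definition, $(1-q^e)X=B'Z$. Choose $a,b\in S$ with $af+b(1-q^e)=1$. Then $X=(aY)B+B'(bZ)$, so Lemmas~\ref{lem:block} and~\ref{lem:triangular} apply.
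\end{proof}

\section{Flag major index matrix}\label{sec:fmaj}

By \eqref{eqn:factor}, the preceding lemmas apply with $G=G_n$, $H=G_{n-1}$, $t=t_n$, $e=mn$, and $\beta=\alpha_{n-1}$. To use Lemma~\ref{lem:split}, we need to divide $\alpha_n$ by $\alpha_{n-1}$ on the left.

Let $\mathcal{T}$ be the free associative algebra on the colored letters over $\Qbb(q)$. It contains $\Qbb(q)G_n$ as the \emph{multilinear part}, the span of the words in which each $j\in[n]$ occurs once. In this section, juxtaposition of words means concatenation, and a dot denotes the product in the group ring.

We use the standard cocommutative Hopf algebra structure of $\mathcal{T}$; see \cite[Chapter 1]{Reu93}. The coproduct $\sum w_{(1)}\otimes w_{(2)}$ of a word is the sum over all ways to split it into two complementary subwords. The antipode is $\mathsf{S}(a_1\cdots a_k)=(-1)^ka_k\cdots a_1$, and Lie polynomials are primitive. Let $\sigma$ be the algebra automorphism with $\sigma(a)=q\,\tau(a)$ for every letter $a$, and define
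\[ \Theta(w)=\sum\sigma\bigl(\mathsf{S}(w_{(1)})\bigr)\,w_{(2)}. \]
For $m=1$, this is the operator underlying the $(1-q)$--transform of \cite{KLT97}. Let $a$ be a letter, $\xi$ a Lie polynomial, and $v$ a word. Expanding the coproducts of $va$ and $\xi v$ gives
\begin{align}
\Theta(va)&=\Theta(v)\,a-\sigma(a)\,\Theta(v),\label{eqn:right}\\
\Theta(\xi v)&=\sum\sigma\bigl(\mathsf{S}(v_{(1)})\bigr)\,(\xi-\sigma\xi)\,v_{(2)}.\label{eqn:left}
\end{align}
By \eqref{eqn:right} and induction on the length, $\Theta(g)=g\cdot\theta_n$ for all $g\in G_n$.

\begin{lemma}\label{lem:quotient}
For $n\geq 1$, there are elements $\gamma_1,\ldots,\gamma_n\in\Zbb[q]G_n$ such that
\[ \alpha_n=\alpha_{n-1}\cdot\sum_{k=1}^n\frac{1-q^{mn}}{1-q^{mk}}\,\gamma_k. \]
\end{lemma}

\begin{proof}
Let $y$ denote the letter $n$. For a word $v=a_1\cdots a_j$, define the Lie polynomial
\[ \lambda(v)=[a_1,[a_2,\ldots,[a_j,y]\cdots]]=\sum v_{(1)}\,y\,\mathsf{S}(v_{(2)}). \]
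Let $w$ be the word $1\,2\cdots(n-1)$. For $I\subseteq[n-1]$, let $w_I$ and $w_{I^c}$ be the subwords on $I$ and on its complement. Put $\nu=1+\sigma+\cdots+\sigma^{m-1}$ and
\[ \gamma_k=\sum_{|I|=k-1}\nu\bigl(\lambda(w_I)\bigr)\,w_{I^c},\qquad\gamma=\sum_{k=1}^n\frac{\gamma_k}{1-q^{mk}}. \]

On words of length $k$, the map $\sigma^m$ is multiplication by $q^{mk}$. So if $|I|=k-1$, the Lie polynomial $\xi_I=\nu(\lambda(w_I))/(1-q^{mk})$ satisfies $\xi_I-\sigma\xi_I=\lambda(w_I)$. We have $\gamma=\sum_I\xi_Iw_{I^c}$. By \eqref{eqn:left} and cocommutativity,
\begin{align*}
\Theta(\gamma)&=\sum\sigma\bigl(\mathsf{S}(w_{(1)})\bigr)\,\lambda(w_{(2)})\,w_{(3)}\\
&=\sum\sigma\bigl(\mathsf{S}(w_{(1)})\bigr)\,w_{(2)}\,y\,\mathsf{S}(w_{(3)})\,w_{(4)}=\Theta(w)\,y,
\end{align*}
where the last step is the defining property of the antipode. In the group ring, this says that $\gamma\cdot\theta_n=\theta_{n-1}$. Multiply on the left by $\alpha_{n-1}$ and on the right by $\alpha_n$. By \eqref{eqn:inverse}, we obtain $(1-q^{mn})\,\alpha_{n-1}\cdot\gamma=\alpha_n$.
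\end{proof}

\begin{example}
Let $m=1$ and $n=3$. Then
\[ \gamma_1=312,\qquad\gamma_2=132-312+231-321,\qquad\gamma_3=123-132-231+321. \]
We have $\alpha_2=123+q\,213$ and $\alpha_2\cdot\gamma_2=(1+q)\gamma_2$. The right side of Lemma~\ref{lem:quotient} is therefore $(1+q+q^2)(312+q\,321+\gamma_2)+\alpha_2\cdot\gamma_3$, which simplifies to
\[ \alpha_3=123+q\,213+q^2\,132+q\,312+q^2\,231+q^3\,321. \]
\end{example}

\begin{proof}[Proof of the ``if'' parts of Theorems~\ref{thm:maj} and~\ref{thm:fmaj}]
The hypothesis on $R$ for $n$ implies the hypothesis for $n-1$. By induction, it suffices to prove that $F_{m,n}\sim E_{mn}\otimes F_{m,n-1}$, where $F_{m,0}=(1)$. Let
\[ f=\prod_{d<n,\ d\nmid n}\Phi_d(q^m). \]
For every $k\leq n$, the polynomial $1-q^{mk}$ divides $(1-q^{mn})f$ in $\Zbb[q]$. By Lemma~\ref{lem:quotient}, $f\alpha_n$ lies in $\alpha_{n-1}\cdot\Zbb[q]G_n$.

Unless $(m,n)=(1,3)$, the hypothesis makes every $d$ in the product a unit of $R$. Indeed, for $n=4$ the only such $d$ is $3$. Suppose that a maximal ideal of $R[q]$ contains both $f$ and $1-q^{mn}$, and let $x$ be the image of $q^m$ in the residue field. Then $\Phi_d(x)=0$ for one of these $d$. Since $d$ is nonzero in the field, $x$ has order exactly $d$. This contradicts $x^n=1$. Hence Lemma~\ref{lem:split} applies.

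It remains to treat $(m,n)=(1,3)$ over $\Zbb[q]$. The elements $u_1=123$ and $u_2=213-q\,123$ form a basis of $U$, and so do $B(u_1)=123+q\,213$ and $213$. We compute $B(u_2)=(1-q^2)\,213$ and
\begin{align*}
X(u_2)&=(1-q)\bigl(q^2(132+231-312)+(q+q^2+q^3)\,321\bigr)\\
&=B'(132+231)+(1-q^2)z,
\end{align*}
where $z=-(132+231+q(1+q)\,312)$. Define $Y$ and $Z$ by
\[ Y(B(u_1))=X(u_1),\qquad Y(213)=z,\qquad Z(u_1)=0,\qquad Z(u_2)=132+231. \]
Then $X=YB+B'Z$, and Lemmas~\ref{lem:block} and~\ref{lem:triangular} finish the proof.
\end{proof}

\begin{corollary}\label{cor:snf}
Let $\diag(s_1,s_2,\ldots)$ be the Smith normal form of $F_{m,n}$ over $\Qbb[q]$. For every $\zeta\in\Cbb$,
\[ \sum_i x^{\ord_\zeta s_i}=\prod_{k\in[n]:\ \zeta^{mk}=1}\bigl(1+(mk-1)x\bigr)\prod_{k\in[n]:\ \zeta^{mk}\neq 1}mk. \]
\end{corollary}

\begin{proof}
The multiset of orders of vanishing at $\zeta$ is the same for all diagonal forms, and the right side is its generating function for $D_{m,n}$.
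\end{proof}

Since $\ord_\zeta s_i$ weakly increases with $i$, Corollary~\ref{cor:snf} determines every $s_i$ up to a scalar. One consequence holds in every characteristic.

\begin{corollary}
Let $K$ be any field and let $\zeta\in K$. The rank of $F_{m,n}$ at $q=\zeta$ is the product of the numbers $mk$ over all $k\in[n]$ with $\zeta^{mk}\neq 1$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:triangular} and Lemma~\ref{lem:block}(2) with $\pi=q-\zeta$ show by induction that the rank is at least this product. If $\zeta$ is not a root of unity, the product is $|G_n|$. If $\zeta$ has order $d$, there is a homomorphism $\Zbb[e^{2\pi i/d}]\to K$ sending $e^{2\pi i/d}$ to $\zeta$. It cannot increase the rank, so the upper bound follows from Corollary~\ref{cor:snf}.
\end{proof}

\section{Positive characteristic}\label{sec:char}

Let $K$ be a field of characteristic $p>0$, and put $\veps=1-q^m$. We compare $F_{m,n}$ with $D_{m,n}$ modulo $\veps^2$ by means of
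\[ \delta_n=\rho_{\veps^2}(F_{m,n})-\rho_{\veps^2}(D_{m,n}). \]
Note that $\delta_0=0$, that $q$ is invertible modulo $\veps^2$, and that $1-q^{mj}\equiv j\veps\pmod{\veps^2}$ for every integer $j$.

\begin{lemma}\label{lem:defect}
For $n\geq 1$ we have $\delta_n\geq\delta_{n-1}$. The inequality is strict if $p$ divides $n-1$ and either $n\geq 4$, or $n=3$ and $m\geq 2$.
\end{lemma}

\begin{proof}
We use the maps $B,B',X$ attached to \eqref{eqn:factor}, over $K[q]/(\veps^2)$. Since $\fmaj\equiv\col\pmod m$, every $g\in G_n$ satisfies
\begin{equation}\label{eqn:rankone}
g\alpha_{n-1}\equiv q^{-\col(g)}\sum_{v\in gG_{n-1}}q^{\col(v)}v\pmod\veps.
\end{equation}
In particular, both $F_{m,n-1}$ and $D_{m,n-1}$ are equivalent to $\diag(1,0,\ldots,0)$ modulo $\veps$. After multiplication by $1-q^{mn}\equiv n\veps$, they therefore have the same $\rho_{\veps^2}$. Lemmas~\ref{lem:triangular} and~\ref{lem:block}(2) now give
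\[ \delta_n-\delta_{n-1}=\dim_K\frac{X(\ker B)+\im B'}{\im B'}\geq 0. \]

Suppose that $p$ divides $k=n-1$, and let $z=1-qt_k$. Then $B(z)=(1-q^{mk})\alpha_{k-1}=0$. We show that $X(z)\notin\im B'$. For $v\in G_n$, define the integer
\[ j(v)=\frac{1+\fmaj(t_k^{-1}v)-\fmaj(v)}{m}. \]
The coefficient of $v$ in $X(z)=z\alpha_n$ is
\[ q^{\fmaj(v)}\bigl(1-q^{mj(v)}\bigr)=j(v)\,\veps\,q^{\col(v)}. \]
By \eqref{eqn:rankone}, if two words have the same last letter, their coefficients in any element of $\im B'$ differ by a power of $q$. So it suffices to find words $v,v'$ with the same last letter such that $j(v)=1$ and $j(v')=0$.

Left multiplication by $t_k^{-1}$ replaces the letter $k$ by $1^{(m-1)}$ and each letter $i<k$ by $i+1$, and it fixes $n$ in every color. The table lists the words we need, with $\fmaj$ shown after each word.
\[
\begin{array}{l|l|l|l|c}
\text{word} & \fmaj & \text{image under }t_k^{-1} & \fmaj & j\\ \hline
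k,\,n,\,1,\ldots,k-1 & 2m & 1^{(m-1)},\,n,\,2,\ldots,k & 3m-1 & 1\\
k,\,1,\,n,\,2,\ldots,k-1 & 4m & 1^{(m-1)},\,2,\,n,\,3,\ldots,k & 4m-1 & 0\\
2,\,3^{(1)},\,1 & m+1 & 1^{(m-1)},\,3^{(1)},\,2 & m & 0
\end{array}
\]
If $n\geq 4$, take the first two rows. If $n=3$ and $m\geq 2$, take the first and third.
\end{proof}

\begin{proof}[Proof of the ``only if'' parts of Theorems~\ref{thm:maj} and~\ref{thm:fmaj}]
If the stated condition fails, then some prime $p<n$ is not a unit in $R$, and we may choose $p\neq 2$ when $m=1$ and $n\leq 4$. The ring $R$ maps to a field $K$ of characteristic $p$. An equivalence over $R[q]$ would give one over $K[q]$, and so would force $\delta_n=0$.

Set $n_0=5$ if $(m,p)=(1,2)$, and $n_0=p+1$ otherwise. Then $n_0\leq n$, and Lemma~\ref{lem:defect} gives $\delta_n\geq\delta_{n_0}>\delta_{n_0-1}\geq 0$.
\end{proof}

\begin{theorem}\label{thm:integral}
The matrix $M_n$ has a Smith normal form over $\Zbb[q]$ if and only if $n\leq 3$.
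\end{theorem}

\begin{proof}
For $n\leq 2$, Theorem~\ref{thm:maj} already gives a Smith normal form. Since $1+q$ and $1+q+q^2$ generate the unit ideal of $\Zbb[q]$, we have
\[ \diag(1-q^2,\ 1-q^3)\sim\diag\bigl(1-q,\ (1+q)(1-q^3)\bigr). \]
This turns the diagonal form of $M_3$ in Example~\ref{ex:intro} into a Smith normal form.

Now let $n\geq 4$, and suppose that $\diag(s_1,s_2,\ldots)$ is a Smith normal form over $\Zbb[q]$. Each $s_i$ divides $\det M_n$, so it is monic up to sign and is given by Corollary~\ref{cor:snf}. Put $N=\binom{n-1}{2}+2$. Since $2\leq N\leq 1+\binom n2$, the polynomial $s_N$ has a simple root at $1$. For $d\geq 2$, the number of $s_i$ not divisible by $\Phi_d$ is
\[ \prod_{k\in[n]:\ d\nmid k}k\ \geq\ (n-1)(n-3), \]
which is at least $N$ when $n\geq 5$. Hence $s_N=\pm(1-q)$ for $n\geq 5$. For $n=4$, Example~\ref{ex:intro} gives $s_N=\pm(1-q^2)$.

Let $\ell=4$ if $n=4$, and otherwise let $\ell$ be a prime divisor of $n$. Then $s_N$ is nonzero in the local ring $\Lambda=\Zbb[q]/(\ell,(1-q)^2)$. The image of $M_n$ over $\Lambda$ is isomorphic to $\bigoplus_i s_i\Lambda$, which has at least $N$ nonzero summands. It cannot be generated by fewer than $N$ elements.

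On the other hand, $1-q^n=0$ in $\Lambda$. By the proof of Lemma~\ref{lem:triangular}, the image is spanned by the elements $u\alpha_n$ with $u\in\Sfrak_{n-1}$. For $a<b$, let $\kappa_{ab}(v)$ be $i$ if $(v_i,v_{i+1})=(a,b)$, be $-i$ if $(v_i,v_{i+1})=(b,a)$, and be $0$ if $a$ and $b$ are not adjacent in $v$. The permutation $u^{-1}v$ has a descent at $i$ exactly when $v_{i+1}$ precedes $v_i$ in $u$. So
\[ \maj(u^{-1}v)=\maj(v)+\sum\kappa_{ab}(v), \]
summed over the pairs $a<b$ such that $b$ precedes $a$ in $u$. For $u\in\Sfrak_{n-1}$, all of these pairs have $b<n$. Over $\Lambda$ it follows that
\[ u\alpha_n=\alpha_n+\sum\Omega_{ab},\qquad\Omega_{ab}=(q-1)\sum_{v\in\Sfrak_n}\kappa_{ab}(v)\,v, \]
with the first sum over the same pairs. Each $\Omega_{ab}$ lies in the image, as one sees by comparing two words $u$ that differ by exchanging adjacent letters $a$ and $b$. Thus the image is generated by $1+\binom{n-1}{2}=N-1$ elements, a contradiction.
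\end{proof}

\section{Irreducible representations}\label{sec:reps}

Let $\omega=e^{2\pi i/m}$. A cycle of $g\in G_n$ has \emph{type} $(k,\eta)$ if it has length $k$ and its colors sum to $c$, where $\eta=\omega^c$. The multiset of cycle types determines the conjugacy class of $g$. As a monomial matrix, $g$ satisfies $\det(1-qg)=\prod(1-\eta q^k)$, with one factor for each cycle.

Let $L$ be the free Lie algebra over $\Cbb$ on the colored letters, and let $L_{k,\eta}$ be the $\eta$--eigenspace of $\tau$ in degree $k$. The group $G_n$ acts on $L$ by relabeling letters, and it preserves each $L_{k,\eta}$. For a class $C$ with cycle types $(k_1,\eta_1),\ldots,(k_\ell,\eta_\ell)$, the \emph{higher Lie module} $\Lie_C$ is the multilinear part of the product $L_{k_1,\eta_1}\cdots L_{k_\ell,\eta_\ell}$ in the symmetric algebra of $L$. For background on these modules, see \cite[Chapter 8]{Reu93} and \cite{Poi98,AHR23}.

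On a given $k$--subset of $[n]$, the multilinear part of $L$ has dimension $(k-1)!\,m^k$, and $\langle\tau\rangle$ permutes the colorings freely. So each eigenspace has dimension $(k-1)!\,m^{k-1}$, which is also the number of cycles of type $(k,\eta)$ on that subset. Hence $\dim\Lie_C=|C|$.

For $m=1$, the eigenvalues in the next lemma go back to \cite{KLT97}. The proof is the usual Poincar\'e--Birkhoff--Witt argument.

\begin{lemma}\label{lem:eigen}
In a suitable basis of $V$, independent of $q$, the matrix $\phi(\alpha_n)$ is triangular. Its diagonal contains $\dim\Hom_{G_n}(V,\Lie_C)$ copies of $\chi_C$ for each class $C$.
\end{lemma}

\begin{proof}
Filter the free associative algebra over $\Cbb$ by letting the $\ell$th term be spanned by the products of at most $\ell$ Lie polynomials. By the Poincar\'e--Birkhoff--Witt theorem, the associated graded algebra is the symmetric algebra of $L$. Taking multilinear parts filters the left module $\Cbb G_n$, with associated graded module $\bigoplus_C\Lie_C$.

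Extend scalars to $\Cbb(q)$. Since Lie polynomials are primitive, the definition of $\Theta$ gives
\[ \Theta(\xi_1\cdots\xi_\ell)\equiv(\xi_1-\sigma\xi_1)\cdots(\xi_\ell-\sigma\xi_\ell) \]
modulo shorter products. On $L_{k,\eta}$, the map $\sigma$ is the scalar $\eta q^k$. Hence right multiplication by $\theta_n$ preserves the filtration and acts on $\Lie_C$ by $\det(1-qg)$ for $g\in C$. By \eqref{eqn:inverse}, right multiplication by $\alpha_n$ acts there by $\chi_C$.

Finally, apply the exact functor $\Hom_{G_n}(V,-)$. Under the isomorphism $\Hom_{G_n}(V,\Cbb G_n)\cong V^*$, right multiplication by $\alpha_n$ becomes the transpose of $\phi(\alpha_n)$.
\end{proof}

Let $\Delta$ be the diagonal matrix with $|C|$ entries equal to $\chi_C$ for each class $C$. The count in the next proof is a case of a formula of Pianzola and Weiss \cite{PW89}.

\begin{lemma}\label{lem:count}
We have $\Delta\sim D_{m,n}$ over $\Cbb[q]$.
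\end{lemma}

\begin{proof}
It suffices to compare orders of vanishing at each root of unity $\zeta$. Let $d$ be the order of $\zeta^m$, and let $a(g)$ be the number of cycles of $g$ whose type satisfies $\eta\zeta^k=1$. For $g\in C$ we have $\ord_\zeta\chi_C=\lfloor n/d\rfloor-a(g)$. Given $k$, there is one such $\eta$ if $d\mid k$ and none otherwise. The exponential formula gives
\begin{align*}
\sum_{n\geq 0}\frac{z^n}{m^nn!}\sum_{g\in G_n}x^{a(g)}&=\exp\Bigl(\sum_{k\geq 1}\frac{z^k}{k}+\frac{x-1}{m}\sum_{d\mid k}\frac{z^k}{k}\Bigr)\\
&=(1-z)^{-1}(1-z^d)^{-(x-1)/(md)}.
\end{align*}
The coefficient of $z^n$ is $\prod_{j=1}^{\lfloor n/d\rfloor}(x+mdj-1)/(mdj)$. Therefore
\[ \sum_{g\in G_n}x^{\lfloor n/d\rfloor-a(g)}=\prod_{k\in[n]:\ d\mid k}\bigl(1+(mk-1)x\bigr)\prod_{k\in[n]:\ d\nmid k}mk, \]
which is the generating function for $D_{m,n}$ in Corollary~\ref{cor:snf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reps}]
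We may assume that $\phi$ is irreducible. Let $\Delta_\phi$ be the diagonal part of the triangular matrix in Lemma~\ref{lem:eigen}. Repeated use of Lemma~\ref{lem:block}(2) shows that for every $\pi$,
\begin{equation}\label{eqn:ineq}
\rho_\pi(\phi(\alpha_n))\geq\rho_\pi(\Delta_\phi).
\end{equation}
Multiply by $\dim V$ and sum over all irreducible representations. The left side becomes $\rho_\pi(F_{m,n})$. Since $\dim\Lie_C=|C|$, the right side becomes $\rho_\pi(\Delta)$. These are equal, because $F_{m,n}\sim D_{m,n}\sim\Delta$ over $\Cbb[q]$. Hence equality holds in \eqref{eqn:ineq} for every $\phi$ and every $\pi$, and so $\phi(\alpha_n)\sim\Delta_\phi$.
\end{proof}

\begin{example}[The {$[2,2]$} representation]
The two-dimensional irreducible representation of $\Sfrak_4$ occurs once in $\Lie_{(3,1)}$ and once in $\Lie_{(2,2)}$. We have $\chi_{(3,1)}=\Phi_1^2\Phi_2^2\Phi_4$ and $\chi_{(2,2)}=\Phi_1^2\Phi_3\Phi_4$, so the Smith normal form is
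\[ \diag\bigl(\Phi_1^2\Phi_4,\ \ \Phi_1^2\Phi_2^2\Phi_3\Phi_4\bigr). \]
Its determinant is $(1-q)(1-q^3)(1-q^4)^2$, in agreement with \cite[Section 4]{MRS21}.
\end{example}

\section{Projective reflection groups}\label{sec:proj}

Let $r$ divide $m$, and put $e=mn/r$. The complex reflection group $G(m,r,n)$ has degrees $m,2m,\ldots,(n-1)m$ and $e$. Caselli \cite{Cas11} showed that its coinvariant algebra is described by a flag major index on a dual group, the quotient $\overline{G}$ of $G_n$ by the scalar subgroup $\langle t_n^e\rangle$ of order $r$. The flag major index of a coset is that of its representative $t_n^{c_n}\cdots t_1^{c_1}$ with $0\leq c_n<e$. For $m=r=2$ and $n$ odd, $\overline{G}$ is isomorphic to the Weyl group of type $D_n$.

\begin{theorem}
Let $d_1,\ldots,d_n$ be the degrees of $G(m,r,n)$ listed above. Then over $\Qbb[q]$,
\[ \left(q^{\fmaj(gh^{-1})}\right)_{g,h\in\overline{G}}\ \sim\ E_{d_1}\otimes\cdots\otimes E_{d_n}. \]
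\end{theorem}

\begin{proof}
The group $G_{n-1}$ embeds in $\overline{G}$, and the image $t$ of $t_n$ has order $e$. By Lemma~\ref{lem:AR},
\[ \overline{\alpha}:=\sum_{g\in\overline{G}}q^{\fmaj(g)}g=(1+qt+\cdots+q^{e-1}t^{e-1})\,\alpha_{n-1}, \]
so we are in the setting of Section~\ref{sec:bases}. The image of $\alpha_n$ in $\Zbb[q]\overline{G}$ is $\overline{\alpha}\,(1-q^{mn})/(1-q^e)$. Writing $\overline{\gamma}_k$ for the image of $\gamma_k$, Lemma~\ref{lem:quotient} gives
\[ \overline{\alpha}=\alpha_{n-1}\sum_{k=1}^n\frac{1-q^e}{1-q^{mk}}\,\overline{\gamma}_k. \]
Let $f$ be the product of the $\Phi_d(q)$ with $d\leq mn$ and $d\nmid e$. Then $f$ clears these denominators and is coprime to $1-q^e$. By Lemma~\ref{lem:split}, the matrix is equivalent to $E_e\otimes F_{m,n-1}$. The result follows from $F_{m,n-1}\sim D_{m,n-1}$.
\end{proof}

\end{document}
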